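\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\title{\textsc{On approximation constants of free spaces over doubling metric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lancien and Perneck\'a proved that the Lipschitz-free space over a metric space of doubling dimension $N$ has the bounded approximation property with constant $O(N)$. We show that this constant has to grow with $N$: it can be as large as $\sqrt N$, up to logarithms. In particular, there is a compact doubling space whose free space fails the metric approximation property. The proof follows a random curve that branches at all scales, in a space whose small-scale geometry is prescribed by a coloring of its regions.
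\end{abstract}

\section{Introduction}
Let $(M,d)$ be a metric space with a base point. The \emph{Lipschitz-free space} $\F(M)$ is the closed span of the point evaluations in the dual of the space of real Lipschitz functions vanishing at the base point. A Banach space has the \emph{$\lambda$-bounded approximation property} ($\lambda$-BAP) if its identity can be approximated, uniformly on compact sets, by finite rank operators of norm at most $\lambda$. The $1$-BAP is the \emph{metric approximation property} (MAP). We say that $M$ has \emph{doubling dimension} at most $N$ if each of its balls is covered by $2^N$ balls of half the radius.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for every large $N$, there is a compact metric space $M$ of doubling dimension at most $N$ for which $\F(M)$ fails the $\lambda$-BAP whenever
\[ \lambda< c\,\frac{\sqrt N}{(\log N)^5}. \]
\end{theorem}

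Lancien and Perneck\'a \cite{LP} showed that for such a space, $\F(M)$ always has the $C(1+N)$-BAP. This left open whether the dependence on $N$ is needed, and even whether free spaces over doubling spaces always have the MAP. To our knowledge, no lower bound larger than $1$ was known. Theorem~\ref{thm:main} answers both questions, and shows that the optimal constant grows polynomially in $N$. It does not determine the exponent, which lies between $1/2$ and $1$. It also makes no claim about subsets of finite-dimensional normed spaces.

\section{Context and sketch of proof}
The bound of \cite{LP} comes from the linear extension operators that Lee and Naor \cite{LN} built out of random partitions. In many cases the constant can be brought down to $1$. This is so for finite-dimensional normed spaces \cite{GK} and their compact convex subsets \cite{PS}, for countable compact spaces \cite{Dalet}, and for compact groups with a left-invariant metric \cite{DK}. It is also so for compact doubling spaces that are purely $1$-unrectifiable: their free spaces are separable duals \cite{AGPP}, and Grothendieck's theorem applies.

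Among the negative results, Godefroy and Ozawa \cite{GO} found compact convex sets in infinite-dimensional Banach spaces whose free spaces fail the approximation property. More recently, a uniformly discrete space whose free space fails the $\lambda$-BAP for every $\lambda$ was constructed in \cite{OAI}. By \cite{LP}, none of these spaces is doubling.

The rest of this section is informal, and Section~\ref{sec:proof} does not depend on it.

\subsection{Warm-up: two consecutive scales}
Fix a large $L$ and let $D=L^2$. At each scale $\delta_k=10^{-k}$, a point of our space carries $D$ pairs of \emph{lamps}, with values in a finite vector space. A \emph{selector} declares one lamp of each pair \emph{exposed} and the other \emph{hidden}. Two lamp configurations that differ in $p$ places are at distance at least about $p\delta_k$, while the whole selector can be changed at cost $L\delta_k$. An exposed lamp can be moved at cost $\delta_k$, but only along a subspace determined by a hidden lamp of the next, finer, scale. Moving it in another direction costs $L\delta_k$.

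A finite rank approximation of the identity must remember the coarse lamps and forget the fine ones. If it forgets the hidden lamps of scale $k+1$ but remembers the exposed lamps of scale $k$, then it turns a cheap lamp move into an expensive one. If it forgets the exposed lamps of scale $k$ but remembers the hidden ones, then a change of selector moves the image by about $D\delta_k$. In both cases some distance is multiplied by $L=\sqrt D$. Square root trade-offs of this kind are familiar from lower bounds for Lipschitz extension \cite{JLS,NR}.

\subsection{Infinitely many scales}
An operator may try to avoid this cost by forgetting very little at each of a great many scales. We must therefore arrange for the costs at different scales to add up. First, the moves of all scales are performed along a single Lipschitz curve. Their branching times are staggered, as in the spaces of Laakso \cite{Laakso} and Lang--Plaut \cite{LangPlaut}, which keeps the doubling dimension finite. Second, we color the regions of the space at each scale, and let the cheap subspaces depend on the local color. A point at distance $r$ from the curve is then unable to imitate its moves at a scale not much smaller than $r$. The resulting test functions live on annuli around the moving point. These annuli have bounded overlap, so the test functions can be summed.

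\section{Proof}\label{sec:proof}
Throughout, $n$ is a sufficiently large integer, and $c,C$ denote positive absolute constants. We set
\[ L=10^n,\qquad D=L^2,\qquad m=4n^3,\qquad \eps=\frac1{100n},\qquad \delta_k=10^{-k}. \]

\subsection{Preliminaries}
\paragraph{Keys and subspaces.}
Let $\Sigma=\mathbb F_2^m$, and let $\mathcal C$ be an alphabet of $2^{2100n^2m}$ letters. A \emph{key} is an element of $\{0,1\}\times\Sigma\times\mathcal C$. To each key $\kappa$ we attach a square matrix $B_\kappa$ of size $m/2$ over $\mathbb F_2$, in such a way that the graphs $U_\kappa=\{(\xi,B_\kappa\xi)\}\subset\Sigma$ satisfy
\begin{equation}\label{eq:subspaces}
|U_\kappa\cap U_{\kappa'}|\le 2^{-m/4}|U_\kappa|\qquad\text{for }\kappa\ne\kappa'.
\end{equation}
This is the usual greedy construction of a rank-metric code. A matrix of rank at most $m/4$ is described by the positions of $m/4$ spanning rows, their entries, and the coefficients of the other rows. So there are at most $2^{m/2+3m^2/16}$ of them. We can therefore select $2^{m^2/16-m/2}$ matrices whose differences have rank greater than $m/4$. For large $n$, this exceeds the number of keys.

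\paragraph{Stages and periods.}
Let $\theta$ be the $1$-periodic function that equals $(1-10|s-\frac12|)_+$ on $[0,1]$. For each \emph{stage} $k\ge0$ put $\theta_k(s)=\theta(s/\delta_k)$. The intervals $[p\delta_k,(p+1)\delta_k)$, $p\in\Z$, are the \emph{periods} of stage $k$, and their midpoints are its \emph{peaks}. The corners of $\theta_k$ belong to $\delta_{k+1}\Z$ and lie at distance at least $0.4\,\delta_k$ from $\delta_k\Z$. At a peak of stage $k$ we have $\theta_k=1$ and $\theta_j=0$ for all $j>k$.

We also let $\chi$ be $1$ on $[-0.4,0.4]$, zero outside $[-0.6,0.6]$, and affine in between. Its integer translates sum to $1$.

\paragraph{Lamps and selectors.}
Let $R$ be the set of pairs $(\sigma,f)$, where $\sigma:[D]\times\{0,1\}\to\Sigma$ is a lamp configuration and $f:[D]\to\{0,1\}$ is a selector. Thus $\log_2|R|=(2m+1)D$. A \emph{parameter} is a triple $(s,v,w)$, where $s\in\R/\Z$ and
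\[ v_k=(\sigma_k,f_k)\in R,\qquad w_k=(\tilde\sigma_k,\tilde f_k)\in R\qquad(k\ge0), \]
such that $\sigma_k$ and $\tilde\sigma_k$ differ in at most one lamp for each $k$. For $k\ge n$, the lamp $(i,f_{k-n}(i))$ of stage $k$ is \emph{exposed}, and the lamp $(i,1-f_{k-n}(i))$ is \emph{hidden}. Functions on $\R/\Z$ are also viewed as periodic functions on $\R$.

\paragraph{The space.}
To a parameter we associate the point
\[ \Gamma(s,v,w)=\big(s,\ (X_k)_{k\ge0},\ (Y_k)_{k\ge0},\ (Z_k)_{k\ge n}\big). \]
Each block $X_k,Y_k,Z_k$ belongs to a finite-dimensional normed space. The distance $d$ is the supremum of the distance in $\R/\Z$ and of the distances between corresponding blocks. The \emph{truncation} $\Gamma_l$ keeps $s$, the blocks $X_k,Y_k$ with $k<l$, and the blocks $Z_k$ with $k<l-1$. An \emph{$l$-site} is a value $\Gamma_l(\tau,v,w)$ with $\tau\in\delta_l\Z$. Each $l$-site $S$ has a color $\mathrm{col}_l(S)\in\mathcal C^D$, to be chosen in Lemma~\ref{lem:color}.

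Writing $e_u$ for the basis vector indexed by $u\in R$, and $e(\sigma)$ for the indicator of the graph of $\sigma$, we define
\begin{align*}
X_k&=\delta_k\big((1-\theta_k(s))\,e_{v_k},\ \theta_k(s)\,e_{w_k}\big)&&\in\ell_\infty(R\sqcup R),\\
Y_k&=\delta_k\big((1-\theta_k(s))\,e(\sigma_k)+\theta_k(s)\,e(\tilde\sigma_k)\big)&&\in\ell_1([D]\times\{0,1\}\times\Sigma).
\end{align*}
To define $Z_k$, put $l=k-n$. For $i\in[D]$, let $\nu_{k,i}$ be the law of the key $(b,\sigma_{k+1}(i,b),z)$, where $b$ and $z$ are independent and
\begin{itemize}
\item $b=1-\tilde f_{l+1}(i)$ with probability $\theta_{l+1}(s)$, and $b=1-f_{l+1}(i)$ otherwise;
\item $z$ is the $i$-th letter of $\mathrm{col}_l(\Gamma_l(\tau,v,w))$, where $\tau\in\delta_l\Z$ is chosen with probability $\chi((s-\tau)/\delta_l)$.
\end{itemize}
At most two sites are used here, so $\nu_{k,i}$ charges at most four keys. If $s\in\delta_l\Z$, the only site used is $\Gamma_l(s,v,w)$. For each lamp $(i,b')$ we set
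\[ Z_k(i,b')=\delta_l\cdot\Big(\text{the law of }\big(\kappa,\ \sigma_k(i,b')+U_\kappa\big)\text{ when }\kappa\sim\nu_{k,i}\Big). \]
This is a vector indexed by pairs made of a key and a coset. The norm of $Z_k$ is the maximum over $(i,b')$ of the $\ell_1$ norms.

The definition is not circular, since $\Gamma_l$ only involves the colorings $\mathrm{col}_{l'}$ with $l'<l$. We let $M$ be the image of $\Gamma$.

\begin{lemma}\label{lem:basic}
The following hold for any choice of the colorings.
\begin{enumerate}
\item[(i)] The map $s\mapsto\Gamma(s,v,w)$ is $210$-Lipschitz.
\item[(ii)] $\Gamma_l(s,v,w)$ depends only on $s$ and $(v_k,w_k)_{k<l}$. Two points of $M$ with the same truncation $\Gamma_l$ are at distance at most $4D\delta_l$.
\item[(iii)] If $\theta_j(s)=0$, then $\Gamma(s,v,w)$ does not depend on $w_j$.
\end{enumerate}
In particular $M$ is compact, and there are finitely many $l$-sites.
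\end{lemma}
\begin{proof}
(i) The speeds of $X_k$ and $Y_k$ are at most $10$ and $20$. With $l=k-n$, the speed of $Z_k$ is at most $\delta_l(20/\delta_{l+1}+10/\delta_l)=210$.

(ii) By induction, $Z_k$ involves only stages up to $k+1$. The sets of values of $X_k$, $Y_k$, $Z_k$ have diameters at most $\delta_k$, $4D\delta_k$, $2L\delta_k$ respectively.

(iii) We argue by induction on the blocks, for all times simultaneously. Every explicit occurrence of $w_j$ has weight $\theta_j(s)$. A site $\Gamma_l(\tau,v,w)$ used at time $s$ has $|\tau-s|<\delta_l$, and it involves $w_j$ only if $j<l$. In that case $\theta_j$ is nonnegative and affine between consecutive points of $\delta_l\Z$. Hence $\theta_j(s)=0$ implies $\theta_j(\tau)=0$, and the induction hypothesis applies.

Finally, by (i) and (ii), the map $\Gamma$ is continuous on the compact space of parameters.
\end{proof}

\subsection{Dimension estimate}
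The next lemma says that only a few coarse stages can vary inside a ball.

\begin{lemma}\label{lem:rigid}
Fix a parameter $(s,v,w)$, an integer $l$ and $r>0$. There is a set $J$, made of the stages $k$ with $\delta_k<100r$ and at most one other stage, with the following property. If $\Gamma_l(s',v',w')$ is within distance $r$ of $\Gamma_l(s,v,w)$, then replacing $(v'_k,w'_k)$ by $(v_k,w_k)$ for all $k<l$ outside $J$ does not change $\Gamma(s',v',w')$.
\end{lemma}
\begin{proof}
Corners of $\theta_k$ and $\theta_{k'}$ with $k<k'$ are at distance at least $0.4\,\delta_{k'}$. So at most one stage with $\delta_k\ge100r$ has a corner in $[s-2r,s+2r]$, and we add it to $J$. For $k<l$ outside $J$, the function $\theta_k$ is affine on this interval, which contains $s'$.

If $\theta_k$ vanishes there, comparing the blocks $X_k$ gives $v'_k=v_k$, and $w'_k$ is irrelevant by Lemma~\ref{lem:basic}(iii). Otherwise its slope is $\pm10/\delta_k$, so both $\delta_k\theta_k(s)$ and $\delta_k(1-\theta_k(s))$ are at least $20r$. Comparing the blocks $X_k$ then gives $(v'_k,w'_k)=(v_k,w_k)$.
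\end{proof}

\begin{lemma}[Dimension estimate]\label{lem:dim}
The doubling dimension of $M$ is at most $Cn^4L^2$.
\end{lemma}
\begin{proof}
Consider a ball of radius $r$, and let $l\ge0$ be minimal with $4D\delta_l\le r/4$. Apply Lemma~\ref{lem:rigid} at the center. At most $2n+5$ stages $k<l$ belong to $J$. Sort the points $\Gamma(s',v',w')$ of the ball according to the values $(v'_k,w'_k)$ at these stages, and to the position of $s'$ in a subdivision of mesh $r/1000$. There are at most $2001\,|R|^{4n+10}$ classes. By Lemmas~\ref{lem:basic} and~\ref{lem:rigid}, each has diameter at most $0.21r+r/4<r/2$.
\end{proof}

\begin{lemma}\label{lem:color}
The colorings can be chosen so that, for every $l$, the colors of two distinct $l$-sites at distance at most $L^4\delta_l$ agree in at most $\eps D$ positions.
\end{lemma}
\begin{proof}
We proceed by induction on $l$. By Lemma~\ref{lem:rigid}, the number of $l$-sites within distance $L^4\delta_l$ of a given one is at most $(2L^4+1)|R|^{8n+4}\le2^{20nmD}$. The proportion of words of $\mathcal C^D$ that agree with a given word in more than $\eps D$ positions is at most $2^D|\mathcal C|^{-\eps D}=2^{D-21nmD}$. So the sites can be colored greedily.
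\end{proof}

We fix such colorings from now on.

\subsection{Lipschitz estimate}
We write $\mu(\varphi)$ for the integral of a function $\varphi$ against a signed measure $\mu$.

\begin{proposition}[Lipschitz estimate]\label{prop:main}
Let $A\subset M$ be finite. Suppose that to each $x\in M$ is assigned a signed measure $F(x)$ on $A$ of total mass $1$, such that for all $x,y\in M$ and all Lipschitz $\varphi:M\to\R$,
\begin{equation}\label{eq:F}
|F(x)(\varphi)-F(y)(\varphi)|\le K\Lip(\varphi)\,d(x,y),\qquad |F(x)(\varphi)-\varphi(x)|\le\tfrac1{100}\Lip(\varphi).
\end{equation}
Then $K\ge cL/n^3$.
\end{proposition}

By McShane's extension theorem, the first inequality also applies to functions defined only on $A$. We first introduce the curve along which it will be used.

\paragraph{A random curve.}
Let the $v_k$ be uniform in $R$. For each stage, and each of its periods $P$ modulo $1$, take uniform \emph{labels}
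\[ f_P\in\{0,1\}^D,\qquad i_P\in[D],\qquad \xi_P\in\mathbb F_2^{m/2}. \]
All these variables are independent. A period of stage $k\ge n$ is \emph{quiet} if it is contained in $[\tau,\tau+\delta_l/100]$ for some $\tau\in\delta_l\Z$, where $l=k-n$. Each such $\tau$ is followed by $L/100$ quiet periods, on which $\theta_l=\theta_{l+1}=0$.

We define $w_k(s)$ by induction on $k$, as a constant on each period $P$ of stage $k$. Its selector is $\tilde f_k=f_P$. If $P$ is not quiet, then $\tilde\sigma_k=\sigma_k$. If $P$ is quiet, then during $P$ the law $\nu_{k,i}$ is concentrated on the key
\begin{equation}\label{eq:key}
\kappa_{\tau,i}=\Big(b,\ \sigma_{k+1}(i,b),\ \mathrm{col}_l\big(\Gamma_l(\tau,v,w(\tau))\big)_i\Big),\qquad b=1-f_{l+1}(i).
\end{equation}
This key involves $w_j$ only for $j<l$. We obtain $\tilde\sigma_k$ from $\sigma_k$ by adding $(\xi_P,B_\kappa\xi_P)\in U_\kappa$ to the exposed lamp of index $i_P$, where $\kappa=\kappa_{\tau,i_P}$.

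Set $\gamma(s)=\Gamma(s,v,w(s))$. This is a function of $v$ and of the labels of the periods containing $s$. The curve $\gamma$ is $210$-Lipschitz. Indeed $w_k$ only jumps where $\theta_k$ vanishes. So if we replace $w_k$ by $v_k$ at all but finitely many stages, the claim follows from Lemma~\ref{lem:basic}(i) and (iii), and we pass to the limit using (ii).

\paragraph{Loss of memory at the peaks.}
At the peak of a move, the curve no longer records where the move started.

\begin{lemma}\label{lem:forget}
(a) If $t$ is a peak of stage $l$, then $\gamma(t)$ is a function of the variables other than $f_l$.

(b) Let $t$ be the peak of a quiet period $P$ of stage $k$. Condition on $\tilde\sigma_k(t)$ and on all the variables other than $\sigma_k$ and $\xi_P$. Then $\gamma(t)$ and $\kappa=\kappa_{\tau,i_P}$ are determined, and the exposed lamp of $\sigma_k$ of index $i_P$ is uniform on a coset of $U_\kappa$.
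\end{lemma}
\begin{proof}
Suppose that $t$ is a peak of stage $j$. The $w_{j'}$ with $j'>j$ are irrelevant at time $t$, and $X_j,Y_j$ depend only on $w_j(t)$. An $l'$-site used at time $t$ does not involve stage $j$ if $l'\le j$, and is a truncation of $\gamma(t)$ itself if $l'>j$. By induction on the blocks, it is therefore enough to examine the $w_{j'}(t)$ with $j'\le j$, and the explicit occurrences of $v_j$ in the blocks $Z$.

(a) The $w_{j'}(t)$ with $j'\le l$ do not depend on $f_l$. The selector $f_l$ occurs explicitly only in $Z_{l+n-1}$, with weight $1-\theta_l(t)=0$.

(b) By \eqref{eq:key}, the key $\kappa$ does not depend on $(\sigma_k,\xi_P)$. Given the other variables, the map $(\sigma_k,\xi_P)\mapsto(\tilde\sigma_k,\xi_P)$ is a bijection. Hence $\xi_P$ remains uniform, which gives the last claim.

The $w_{j'}(t)$ with $j'<k$ depend on $\sigma_k$ only through its hidden lamps, which are those of $\tilde\sigma_k$. The same holds for $Z_{k-1}$, because $\theta_{k-n}(t)=0$. Finally, $Z_k$ records the modified lamp only modulo $U_\kappa$.
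\end{proof}

\paragraph{The mass in an annulus.}
Let $F$ be as in Proposition~\ref{prop:main}, and put $\mu_s=F(\gamma(s))$. This is a Lipschitz curve in a finite-dimensional space. For almost every $t$, its derivative satisfies
\begin{equation}\label{eq:speed}
|\mu'_t(\varphi)|\le210K\Lip(\varphi)\qquad\text{for all }\varphi:A\to\R.
\end{equation}
For $x\in M$ and $j\ge0$, let $q_j(x)$ be the maximum of $F(x)(\varphi)$ over the functions $\varphi:A\to[-1,1]$ that have $\Lip(\varphi)\le1/\delta_j$ and vanish outside $\{\delta_j/10\le d(x,\cdot)\le10\delta_j\}$.

Let $\alpha_j:[0,\infty)\to[0,1]$ be equal to $1$ at $\delta_j$, zero outside $(\delta_{j+1},\delta_{j-1})$, and affine on the two remaining intervals.

\begin{lemma}\label{lem:annulus}
Let $j\ge2$. There is a deterministic function $\Lambda_j\ge0$ on $[0,\delta_{j+5}]$, with integral at most $Cn^3/L$, such that for every $s$,
\[ \E\,q_j(\gamma(s))\le-\E\int_s^{s+\delta_{j+5}}\mu_t'(G_{j,s,t})\,\mathrm dt+\frac1L\sum_{|j'-j|\le2}\E\,q_{j'}(\gamma(s+\delta_{j+5})). \]
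Here the $G_{j,s,t}:A\to\R$ are bounded, jointly measurable random functions. They vanish outside $\{\delta_j/20\le d(\gamma(t),\cdot)\le20\delta_j\}$ and satisfy $\Lip(G_{j,s,t})\le\Lambda_j(t-s)$.
\end{lemma}
\begin{proof}
Let $x=\gamma(s)$ and let $\varphi$ attain $q_j(x)$. We can choose $\varphi$ as a measurable function of $x$, among the vertices of finitely many polytopes. During $[s,s+\delta_{j+5}]$ the curve moves by less than $\delta_j/400$. This will give all the claims about supports.

\emph{Step 1: splitting $\varphi$.} For $a\in M$ and $k\ge n$, put
\[ E_k(a)=\frac1{D\delta_k}\sum_{(i,b)\text{ exposed}}Y_k(a)\big[i,b,\sigma_k(i,b)\big], \]
and define $H_k(a)$ in the same way with the hidden lamps. Here $\sigma_k$ and the exposure refer to the random sequence $v$ of the curve. Both functions are $1/(D\delta_k)$-Lipschitz. If $a=\Gamma(s',v',w')$, then up to an error $1/D$ they are the proportions of exposed and of hidden lamps on which $\sigma'_k$ agrees with $\sigma_k$.

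Let $k_0=j+2n-2$ and $k_1=j+4n$. Since $D\delta_{k_0}=100\delta_j$, we have $H_{k_0}\ge0.8$ on the support of $\varphi$. Write $H_{k_0}$ as the telescoping sum
\[ (H_{k_0}-E_{k_0})+(E_{k_0}-H_{k_0+1})+\dots+(H_{k_1}-E_{k_1})+E_{k_1}, \]
and call its terms $g_1,\dots,g_{4n+6}$, in this order. Put
\[ S_p=\min\Big(1,\ 2\sum_{p'\le p}(g_{p'}-4\eps)_+\Big),\qquad h_p=\varphi\cdot(S_p-S_{p-1}). \]
As $4\eps(4n+6)\le0.2$, we have $\sum_ph_p=\varphi$.

Fix $p$ and write $h=h_p$. Let $k$ be the index such that $E_k$ occurs in $g_p$, and let $l=k-n$. Then $j+n-2\le l\le j+3n$. Summing a geometric series, we get
\begin{equation}\label{eq:h}
|h|\le1,\qquad\Lip(h)\le\frac C{D\delta_k}=\frac C{L\delta_l},\qquad g_p>4\eps\ \text{ wherever }h\ne0.
\end{equation}

\emph{Step 2: the case $g_p=H_k-E_k$.} Let $t_*$ be the first peak of stage $l$ after $s$, and set $h_*=h$. Then
\begin{equation}\label{eq:selector}
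\mu_s(h)=-\int_s^{t_*}\mu'_t(h)\,\mathrm dt+\mu_{t_*}(h_*).
\end{equation}
Fix $a\in A$ and condition on all the variables except $f_l$. This determines $\gamma(t_*)$ by Lemma~\ref{lem:forget}(a), and $g_p(a)$ becomes an average of $D$ independent symmetric variables in $[-1,1]$. By Hoeffding's inequality, it exceeds $4\eps$ with probability at most $e^{-8\eps^2D}$. Therefore
\begin{equation}\label{eq:rare}
\P\big(h_*(a)\ne0\mid\gamma(t_*)\big)\le L^{-10}\qquad\text{for every }a\in A.
\end{equation}

\emph{Step 3: the cases $g_p=E_k-H_{k+1}$ and $g_p=E_{k_1}$.} Let $\tau$ be the first point of $\delta_l\Z$ strictly after $s$. For $i\in[D]$, put $b_i=f_l(i)$ and
\[ T_i(a)=\frac1{\delta_l}\sum_{\kappa\ne\kappa_{\tau,i}}Z_k(a)(i,b_i)\big[\kappa,\ \sigma_k(i,b_i)+U_\kappa\big],\qquad \bar T=\frac1D\sum_iT_i. \]
These functions take values in $[0,1]$ and are $1/\delta_l$-Lipschitz. We claim that $\bar T\ge\eps$ wherever $h\ne0$.

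Let $a=\Gamma(s',v',w')$ with $h(a)\ne0$. We have $T_i(a)=1$ as soon as $\sigma'_k(i,b_i)=\sigma_k(i,b_i)$ and the law $\nu_{k,i}$ of $a$ does not charge $\kappa_{\tau,i}$. By \eqref{eq:key}, it can charge this key only if both of the following hold:
\begin{itemize}
\item $\sigma'_{k+1}$ and $\sigma_{k+1}$ agree on the hidden lamp of index $i$;
\item one of the at most two $l$-sites used by $a$ has the same $i$-th color letter as $\Gamma_l(\tau,v,w(\tau))$.
\end{itemize}
The first condition gives $\bar T(a)\ge E_k(a)-H_{k+1}(a)-2/D$, which proves the claim for $k<k_1$.

If $k=k_1$, then $\delta_l=\delta_j/L^3$. A site used by $a$ is the truncation of a point within $210\delta_l$ of $a$. The distance from that point to $\gamma(\tau)$ lies between $\delta_j/20$ and $20\delta_j$, so it is greater than $4D\delta_l$ and smaller than $L^4\delta_l$. By Lemma~\ref{lem:basic}(ii), the site differs from $\Gamma_l(\tau,v,w(\tau))$, and Lemma~\ref{lem:color} applies to this pair of sites. The second condition thus holds for at most $2\eps D$ indices. Hence $\bar T(a)\ge E_k(a)-1/D-2\eps\ge\eps$, and the claim is proved.

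Now let $P$ be one of the $L/100$ quiet periods of stage $k$ that follow $\tau$. Let $t_0$ be its left endpoint and $t_*$ its peak, and set
\[ h_*=\frac{h\,T_{i_P}}{\max(\bar T,\eps)},\qquad\text{so that}\qquad|h_*|\le100n,\qquad\Lip(h_*)\le\frac{Cn^2}{\delta_l}. \]
The period $P$ does not contain $s$, and $\theta_{k'}(t_0)=0$ for all $k'\ge k$. So $i_P$ is independent of $(h,(T_i)_i,\gamma(t_0))$, and the claim gives $\E\mu_{t_0}(h)=\E\mu_{t_0}(h_*)$. It follows that
\begin{equation}\label{eq:lamp}
\E\mu_s(h)=-\E\int_s^{t_0}\mu_t'(h)\,\mathrm dt-\E\int_{t_0}^{t_*}\mu_t'(h_*)\,\mathrm dt+\E\mu_{t_*}(h_*).
\end{equation}
Moreover \eqref{eq:rare} holds here too. Indeed, $Z_k(a)(i_P,b_{i_P})$ charges at most four pairs made of a key and a coset. Under the conditioning of Lemma~\ref{lem:forget}(b), inequality \eqref{eq:subspaces} shows that each of them contributes to $T_{i_P}(a)$ with probability at most $2^{-m/4}$.

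We average \eqref{eq:lamp} over the $L/100$ choices of $P$. The intervals $[t_0,t_*]$ are disjoint. So the integral terms combine into one integral over $[s,s+2\delta_l]$, in which $\mu'_t$ is applied to a function with Lipschitz constant at most $Cn^2/(L\delta_l)$. By \eqref{eq:h}, the integral in \eqref{eq:selector} has the same form.

\emph{Step 4: the remainders.} In both cases we have $\E\mu_{t_*}(h_*)=\E\mu_{t_*}(\psi)$, where $\psi=\E[h_*\mid\gamma(t_*)]$. The difference $h_*(a)-h_*(a')$ vanishes unless one of its two terms is nonzero. So \eqref{eq:rare} and the bound $\delta_l\ge\delta_j/L^3$ give
\[ |\psi|\le100nL^{-10},\qquad\Lip(\psi)\le2L^{-10}\,\frac{Cn^2}{\delta_l}\le\frac{L^{-6}}{\delta_j}. \]
Put $s_1=s+\delta_{j+5}$, which is larger than $s+2\delta_l$, and write
\[ \mu_{t_*}(\psi)=-\int_{t_*}^{s_1}\mu_t'(\psi)\,\mathrm dt+\sum_{|j'-j|\le2}\mu_{s_1}\big(\psi\cdot\alpha_{j'}(d(\gamma(s_1),\cdot))\big). \]
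Here we used that these five functions $\alpha_{j'}$ sum to $1$ on $[\delta_j/100,100\delta_j]$. The term of index $j'$ is at most $L^{-2}q_{j'}(\gamma(s_1))$.

It remains to sum over the $4n+6$ values of $p$, and to let $G_{j,s,t}$ be the total function to which $\mu'_t$ is applied. Each $p$ contributes at most
\[ \frac{Cn^2}{L\delta_l}\mathbf 1_{[0,2\delta_l]}+\frac{L^{-6}}{\delta_j} \]
to $\Lambda_j$, and the integral of this function is at most $Cn^2/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Set $Q_j=\int_0^1\E\,q_j(\gamma(s))\,\mathrm ds$ and $Q=\sum_{j\ge2}Q_j$. Each point of $A$ lies in at most three of the annuli defining the $q_j(x)$, and the total variation of $F(x)$ is bounded on $M$. So $Q$ is finite.

We first bound $Q$ from below. On $(0,\infty)$, the sum $\sum_{j\ge2}\alpha_j$ coincides with a $12$-Lipschitz function $\beta$ with $\beta(0)=1$. Each $\alpha_j$ is $2/\delta_j$-Lipschitz. For $x\notin A$, the second inequality in \eqref{eq:F} therefore gives
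\[ 2\sum_{j\ge2}q_j(x)\ge F(x)\big(\beta(d(x,\cdot))\big)\ge0.88. \]
The first coordinate of $\gamma(s)$ is $s$, so $\gamma(s)\notin A$ for all but finitely many $s\in[0,1]$. Hence $Q\ge0.44$.

Next, a function admissible for $q_j(x)$ is $10/\delta_j$-Lipschitz on $A\cup\{x\}$ once it is given the value $0$ at $x$. By \eqref{eq:F} we get $q_j(x)\le1/(10\delta_j)$, so $Q_0+Q_1\le2$.

We now integrate Lemma~\ref{lem:annulus} over $s\in\R/\Z$. This gives
\[ Q_j\le\E\int_0^1|\mu_t'(G_{j,t})|\,\mathrm dt+\frac1L\sum_{|j'-j|\le2}Q_{j'},\qquad\text{where}\quad G_{j,t}=\int_{t-\delta_{j+5}}^tG_{j,s,t}\,\mathrm ds. \]
The function $G_{j,t}$ is $Cn^3/L$-Lipschitz and vanishes outside $\{\delta_j/20\le d(\gamma(t),\cdot)\le20\delta_j\}$. For fixed $t$, each point of $A$ belongs to at most three of these annuli. Thus $\sum_j\pm G_{j,t}$ is $6Cn^3/L$-Lipschitz for every choice of signs, and \eqref{eq:speed} yields $\sum_j|\mu_t'(G_{j,t})|\le CKn^3/L$. Summing over $j\ge2$, we obtain
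\[ Q\le\frac{CKn^3}L+\frac5L(Q+2). \]
Since $0.44\le Q<\infty$, this forces $K\ge cL/n^3$.
\end{proof}

\begin{remark}
The finite spaces behind the extension lower bounds of \cite{JLS,NR} have finite-dimensional free spaces, which have the MAP. In an extension problem the set $A$ is prescribed. In Proposition~\ref{prop:main} it is chosen after $M$ and can be arbitrarily dense, and the measures $F(x)$ can have arbitrarily large total variation. This is why the estimate must not deteriorate with the number of scales, and why its error term is expressed through $Q$ itself.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $\F(M)$ has the $\lambda$-BAP. The evaluations $\mathrm{ev}_x$, $x\in M$, form a compact subset of $\F(M)$. So there is a finite rank operator $T$ with $\|T\|\le\lambda$ and $\|T\mathrm{ev}_x-\mathrm{ev}_x\|\le1/200$ for all $x$. Finite combinations of evaluations are dense in $\F(M)$. After a small perturbation in operator norm, we may thus assume that the range of $T$ lies in the span of the evaluations at a finite set $A$ containing the base point, with
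\[ \|T\|\le2\lambda\qquad\text{and}\qquad\|T\mathrm{ev}_x-\mathrm{ev}_x\|\le1/100. \]
View $T\mathrm{ev}_x$ as a signed measure $F(x)$ on $A$, choosing its mass at the base point so that the total mass is $1$. Then \eqref{eq:F} holds with $K=2\lambda$, and Proposition~\ref{prop:main} gives $\lambda\ge cL/n^3$.

Given a large $N$, take the largest $n$ for which the bound $Cn^410^{2n}$ of Lemma~\ref{lem:dim} is at most $N$. Then $M$ is compact and has doubling dimension at most $N$. Moreover $n\le\log N$ and $L\ge c\sqrt N/(\log N)^2$. Hence $\lambda\ge c\sqrt N/(\log N)^5$, as required.\qed

\end{document}
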